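\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\Cc{\mathcal C}\def\Ec{\mathcal E}\def\Fc{\mathcal F}\def\Gc{\mathcal G}
\def\Kc{\mathcal K}\def\Nc{\mathcal N}\def\Rc{\mathcal R}\def\Vc{\mathcal V}
\def\Yc{\mathcal Y}\def\Zc{\mathcal Z}
\def\eps{\varepsilon}\def\xb{\mathbf x}\def\m{\mathfrak m}\def\1{\mathbf 1}
\def\Mh{\widehat M}\def\zt{\tilde\zeta}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\dist}{dist}

\title{The optimal rate of weak approximation of second-order BSDEs}
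\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the rate at which BSDEs driven by controlled discrete time martingales approximate a second-order BSDE with Lipschitz path-dependent data. If the steps have moments of order $2+\delta$, the error is of order $h^\gamma$, up to the time modulus of the generator, where $h$ is the mesh and $\gamma=\min\{\delta/(4+2\delta),2/5\}$. The generator may depend on $z$, and no monotonicity or convexity is required. The order $h^\gamma$ is optimal for every $\delta>0$. In particular, and in contrast with the classical Donsker theorem, the exponent does not exceed $2/5$ even for bounded steps, dimension one and a zero generator.
\end{abstract}

\section{Introduction}

Let $S^n$ be the rescaled and interpolated random walk of Donsker's theorem, and let $\xi$ be a bounded functional which is Lipschitz for the uniform norm. The speed at which $\E[\xi(S^n)]$ approaches its Brownian counterpart is well understood. The error is $O(n^{-\delta/(4+2\delta)})$ when the steps have a moment of order $2+\delta$ (Sakhanenko \cite{Sak}), and $O(n^{-1/2}\log n)$ when they have an exponential moment (Koml\'os, Major and Tusn\'ady \cite{KMT}). We answer the same question when the expectation is replaced by the solution of a second-order backward SDE (2BSDE), in the sense of Soner, Touzi and Zhang \cite{STZ}.

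For a zero generator, that is, for Peng's $G$-expectation, convergence is due to Dolinsky, Nutz and Soner \cite{DNS}. Possama\"i and Tan \cite[Theorem 2.8]{PT} extended it to 2BSDEs whose generator is convex in the volatility and independent of $z$, under a monotonicity condition. They gave no rate and left the dependence on $z$ open. Convergence theorems for monotone schemes which allow for this dependence were obtained by Zhang and Zhuo \cite{ZZ} and Ren and Tan \cite{RT}, given a comparison principle for the path-dependent PDE. The rate in \cite{ZZ} requires a smooth solution.

Without smoothness, the closest results are the bounds of order $h^{1/8}$ of Dolinsky \cite{Dol} for $G$-expectations and of Tan \cite{Tan} for a class of path-dependent control problems. For the time discretization of path-dependent McKean--Vlasov control problems, the order $h^{1/4}$ was recently obtained in \cite{BCLR}. These works allow features which we do not consider, such as payoffs depending on the quadratic variation or mean field interaction. More is known in the Markovian case. We mention the order $h^{1/4}$ for piecewise constant policies \cite{JPR}, the order $(\Delta x)^{2/3}$ for nondegenerate elliptic Bellman equations \cite{Kr12}, and the rates for BSDEs driven by a random walk \cite{BGGL}. In Peng's central limit theorem, Krylov \cite{Kr20} obtained $n^{-1/6}$, and Song \cite{Song} has just reached $n^{-1/2}(1+\log n)$ in the nondegenerate one-dimensional case.

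Our main result is that the approximation of \cite{PT} converges at the rate $h^\gamma$, where
\begin{equation}\label{gamma}
\gamma:=\min\Big\{\frac{\delta}{4+2\delta},\ \frac25\Big\},
\end{equation}
for every Lipschitz generator, and that this rate cannot be improved. Hence the classical exponent survives up to ten moments and then saturates. The saturation comes from path dependence and volatility control acting together, since it disappears for one-dimensional $G$-expectations when either is removed \cite{KMT,Song}.

As in Krylov's method \cite{Kr97}, the equation and its approximation play symmetric roles, and a regularized value function of one is tested against the other. We regularize in a tube around the path of the competing martingale, and by a Cole--Hopf type soft minimum instead of a convolution, which takes care of the variable $z$. The rate comes from comparing these regularizations across all scales, by means of an inequality in the spirit of Norris's lemma \cite{Nor}.

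Section \ref{s2} contains the setting and the two main theorems, and Section \ref{s3} their consequence for numerical schemes. The upper bound is proved in Section \ref{s4} and the lower bound in Section \ref{s5}. Two elementary inequalities are collected in the Appendix.

We write $a:b:=\operatorname{Tr}(ab)$ and $\|\xb\|_t:=\sup_{s\le t}|\xb_s|$, and $D^j$ is the tensor of derivatives of order $j$. Positive constants $c,C$ may change from line to line.

\section{The 2BSDE and the rate of its approximation}\label{s2}

\subsection{The continuous time problem}

Let $\Omega$ be the space of continuous paths $\xb:[0,T]\to\R^d$ with $\xb_0=0$. Let $A$ be a nonempty compact set of symmetric matrices with $a\ge\underline aI_d$ for all $a\in A$, where $\underline a>0$. We are given Borel functions $\xi:\Omega\to\R$ and $f:[0,T]\times\Omega\times\R\times\R^d\times A\to\R$.

\begin{Assumption}\label{ass}
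There are a constant $\mu>0$ and a nondecreasing function $\rho$ with $\rho(0+)=0$ such that:

(i) $|\xi|\le\mu$, $|\xi(\xb)-\xi(\xb')|\le\mu\|\xb-\xb'\|_T$ and $|f(t,\xb,0,0,a)|\le\mu$;

(ii) $|f(t,\xb,y,z,a)-f(t,\xb',y',z',a)|\le\mu(\|\xb-\xb'\|_t+|y-y'|+|z-z'|)$;

(iii) $|f(t,\xb_{s\wedge\cdot},y,z,a)-f(s,\xb_{s\wedge\cdot},y,z,a)|\le\rho(t-s)$ for $s\le t$.
\end{Assumption}

This is Assumption 2.2 of \cite{PT} without the convexity and continuity of $f$ in $a$. We do not ask $A$ to be convex either.

Let $W$ be a Brownian motion with its augmented filtration. For an $A$-valued progressive process $\alpha$, set $X^\alpha:=\int_0^\cdot\alpha_s^{1/2}dW_s$ and
\begin{equation}\label{bsde}
\Yc^\alpha_t=\xi(X^\alpha)-\int_t^Tf(s,X^\alpha,\Yc^\alpha_s,\Zc^\alpha_s,\alpha_s)\,ds-\int_t^T\Zc^\alpha_s\cdot dX^\alpha_s,
\qquad Y_0:=\sup_\alpha\Yc^\alpha_0 .
\end{equation}
Since $X^\alpha$ and $W$ generate the same augmented filtration, $Y_0$ is the initial value of the 2BSDE as defined in \cite[(2.3)]{PT}. We use freely the $L^2$ stability estimate, the linearization and the comparison theorem for Lipschitz BSDEs \cite{EPQ}.

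\subsection{The approximation and the main results}

Let $0=t_0<\dots<t_n=T$, $h_k:=t_{k+1}-t_k$ and $h:=\max_kh_k$. Let $U_1,\dots,U_n$ be independent random variables and $\Fc_k:=\sigma(U_1,\dots,U_k)$. Let $H_k$ be $\R^d$-valued Borel functions such that, for some $\delta>0$ and all $a\in A$,
\begin{equation}\label{H}
\E[H_k(a,U_{k+1})]=0,\quad \Var(H_k(a,U_{k+1}))=h_ka,\quad \E|H_k(a,U_{k+1})|^{2+\delta}\le\mu h_k^{1+\delta/2}.
\end{equation}
A discrete control is an adapted $A$-valued sequence $e=(a_k)_{k<n}$. It defines the steps $\zeta_k:=H_k(a_k,U_{k+1})$, the martingale $M_k:=\sum_{i<k}\zeta_i$ and its linear interpolation $\Mh\in\Omega$. Writing $\E_k$ for the conditional expectation, the BSDE driven by $M$ reads, for $\mu h<1$,
\begin{equation}\label{dbsde}
\Yc^e_n=\xi(\Mh),\quad
\Yc^e_k=\E_k[\Yc^e_{k+1}]-h_kf(t_k,\Mh,\Yc^e_k,\Zc^e_k,a_k),\quad
\Zc^e_k=h_k^{-1}\E_k[\Yc^e_{k+1}a_k^{-1}\zeta_k].
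\end{equation}
As in \cite{PT}, we set $Y^n_0:=\sup_e\Yc^e_0$.

\begin{Theorem}\label{main}
Let Assumption \ref{ass} and \eqref{H} hold, and let $\gamma$ be given by \eqref{gamma}. There are $C,h_*>0$, depending only on $(d,T,A,\mu,\delta)$, such that
\[
|Y^n_0-Y_0|\le C\big(h^\gamma+\rho(h)\big)\qquad\text{whenever }h\le h_*.
\]
\end{Theorem}

In particular, $Y_0^n\to Y_0$ without the two additional hypotheses of \cite[Theorem 2.8(ii)]{PT}. The next theorem shows that $h^\gamma$ is the exact order, by (i) when $\delta\le8$ and by (ii) when $\delta\ge8$.

\begin{Theorem}\label{opt}
Let $d=1$, $T=1$, $f=0$ and $t_k=k/n$. In each of the following cases there are $c>0$ and, for all large $n$, a $2$-Lipschitz terminal condition $\xi_n$ with $|\xi_n|\le1$ for which the stated bound holds.

{\rm(i)} Let $\delta>0$ and $A=\{1\}$. For suitable steps satisfying \eqref{H} with $\mu=2$,
\[
Y^n_0-Y_0\ge c\,n^{-\delta/(4+2\delta)}.
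\]

{\rm(ii)} Let $A=[1,\bar a]$ with $\bar a>1$, and $H_k(a,U_{k+1})=\sqrt{a/n}\,\chi_{k+1}$, where the $\chi_k$ are i.i.d. copies of any bounded variable $\chi$ with $\E\chi=0$, $\E\chi^2=1$ and $\E\chi^3\neq0$. Then
\[
Y^n_0-Y_0\ge c\,n^{-2/5}.
\]
\end{Theorem}

\begin{Remark}
The examples extend to any dimension by adding independent uncontrolled coordinates. Optimality is meant, as usual, uniformly over the data with given constants. We do not exclude a faster rate for a fixed payoff or for particular steps, for instance symmetric ones.
\end{Remark}

\section{Numerical schemes}\label{s3}

For $x=(x_0,\dots,x_k)\in(\R^d)^{k+1}$, set $|x|:=\max_i|x_i|$. Let $\hat x\in\Omega$ interpolate $0,x_1,\dots,x_k$ linearly and stay constant after $t_k$. We write $\xi(x):=\xi(\hat x)$ and $f_k(x,y,z,a):=f(t_k,\hat x,y,z,a)$. The explicit scheme of \cite[Section 3.1]{PT} is $\tilde u_n:=\xi$ and
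\begin{equation}\label{scheme}
\tilde u_k(x):=\sup_{a\in A}\Big\{\E[\psi(\zeta)]-h_kf_k\big(x,\E[\psi(\zeta)],h_k^{-1}\E[\psi(\zeta)a^{-1}\zeta],a\big)\Big\},
\end{equation}
where $\psi:=\tilde u_{k+1}(x,x_k+\cdot)$ and $\zeta:=H_k(a,U_{k+1})$. In the implicit scheme, the $y$-argument of $f_k$ is the expression in braces itself.

\begin{Corollary}\label{cor}
Under the assumptions of Theorem \ref{main}, the explicit and the implicit schemes both satisfy $|\tilde u_0(0)-Y_0|\le C(h^\gamma+\rho(h))$ for $h\le h_*$, whether or not they are monotone.
\end{Corollary}

The proof is given at the end of Section \ref{s4}. The controlled chains behind the finite difference scheme (with $\Delta x$ of order $\sqrt h$) and the probabilistic scheme of \cite[Section 3.2]{PT} satisfy \eqref{H} for every $\delta$. For these chains, the error of \eqref{scheme} is thus at most $C(h^{2/5}+\rho(h))$.

\section{Proof of the error estimate}\label{s4}

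In this section, $h$ is small and constants depend only on $(d,T,A,\mu,\delta)$. Set $p:=\min\{2+\delta,10\}$ and $\eps:=h^\gamma$, so that
\begin{equation}\label{eps}
\eps^p=h^{p/2-1},\qquad \sqrt h\le h^{2/5}\le\eps\le1 .
\end{equation}

\subsection{Reduction to two monotone models}

We introduce two models. In each of them, a control determines a filtration $(\Gc_k)$, a martingale $M$ with steps $\zeta_k=M_{k+1}-M_k$, and operators $\Ec_k$ mapping bounded $\Gc_{k+1}$-measurable variables to $\Gc_k$-measurable ones.

\smallskip
\noindent\textbf{(C)} The control is $\alpha$, $\Gc_k$ is the Brownian $\sigma$-field at $t_k$, and $M_k:=X^\alpha_{t_k}$. Here $\Ec_k[\eta]$ is the value at $t_k$ of the BSDE \eqref{bsde} on $[t_k,t_{k+1}]$, with terminal condition $\eta$ and generator $f_k(M,y,z,\alpha_s)$.

\smallskip
\noindent\textbf{(D)} The control is $e$, and $\Gc_k:=\Fc_k$. Let $c_0:=\underline a/(4\mu)$ and $\zt_k:=\zeta_k\1_{|\zeta_k|\le c_0}-\E_k[\zeta_k\1_{|\zeta_k|\le c_0}]$. Here $\Ec_k[\eta]$ is the solution $y$ of
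\[
y=\E_k[\eta]-h_kf_k(M,y,z,a_k),\qquad z=h_k^{-1}\E_k[\eta\,a_k^{-1}\zt_k].
\]
Truncating the weight in this way is a known device; see for instance \cite{CR}.

\smallskip
In both models, let $\Vc_n:=\xi(M)$ and $\Vc_k:=\Ec_k[\Vc_{k+1}]$. Let $V^{\rm C}$ and $V^{\rm D}$ be the suprema of $\Vc_0$ over the controls.

\begin{Lemma}\label{red}
We have $|V^{\rm C}-Y_0|\le C(\eps+\rho(h))$ and $|V^{\rm D}-Y^n_0|\le C\eps$.
\end{Lemma}

\begin{proof}
Let $\varpi$ be the largest oscillation of $X^\alpha$ on an interval of the grid. By the Burkholder--Davis--Gundy inequality, $\E\varpi^{10}\le C\sum_kh_k^5\le Ch^4$. The data of (C) and of \eqref{bsde} differ by at most $C\varpi+\rho(h)$, so $L^2$ stability gives the first bound.

For a bounded adapted sequence $S$, let $\sigma_k(S)^2:=h_k^{-1}\Var_k(S_{k+1})$. Suppose that $S_k=\E_k[S_{k+1}]-h_kF_k$ with $|F_k|\le C(|S_k|+\sigma_k(S))+g_k$. By Young's inequality,
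\[
\E_k[S_{k+1}^2]=h_k\sigma_k(S)^2+(S_k+h_kF_k)^2\ge\tfrac12h_k\sigma_k(S)^2+(1-Ch_k)S_k^2-Ch_kg_k^2 .
\]
Hence $S_0^2+\E\sum h_k\sigma_k(S)^2\le C\,\E[S_n^2+\sum h_kg_k^2]$. Taking $S=\Vc$ gives $\E\sum h_k\sigma_k(\Vc)^2\le C$. Since $\E_k|\zeta_k-\zt_k|^2\le Ch_k^{p/2}$, we may then take $S=\Yc^e-\Vc$ with $g_k=Ch^{(p-2)/4}\sigma_k(\Vc)$. We conclude because $(p-2)/4\ge\gamma$.
\end{proof}

By linearization,
\begin{equation}\label{lin}
\Ec_k[\eta]-\Ec_k[\eta']=\E_k[\Gamma(\eta-\eta')],
\end{equation}
where, for some adapted $b$ and $\beta$ bounded by $C$,
\[
\Gamma=\exp\Big(\int_{t_k}^{t_{k+1}}\big(b_s-\tfrac12|\beta_s|^2\big)ds+\int_{t_k}^{t_{k+1}}\beta_s\cdot dW_s\Big)\ \text{ in (C)},\qquad
\Gamma=\frac{1+\beta\cdot\zt_k}{1+bh_k}\ \text{ in (D)}.
\]
In (D), the choice of $c_0$ gives $1/3\le\Gamma\le3$. We call such a variable $\Gamma$ a \emph{weight}. Weights are positive and satisfy $\E_k\Gamma=1+O(h_k)$.

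\begin{Lemma}\label{Q}
Let $\Gamma_0,\dots,\Gamma_{n-1}$ be weights and $d\Q/d\P:=\prod_k\Gamma_k/\E_k\Gamma_k$. Then, for $\theta\in\R^d$ and bounded $\eta,\eta'$,
\begin{gather}
\E^\Q_k|\zeta_k|^p\le Ch_k^{p/2},\qquad \E^\Q_k\big|\theta\cdot(\zeta_k-\E^\Q_k\zeta_k)\big|\ge c\sqrt{h_k}\,|\theta|,\label{Q1}\\
\big|\Ec_k[\eta]-\Ec_k[\eta']-\E^\Q_k[\eta-\eta']\big|\le Ch_k\|\eta-\eta'\|_\infty+C\sqrt{h_k}\,\Var^\Q_k(\eta-\eta')^{1/2}.\label{Q2}
\end{gather}
\end{Lemma}

\begin{proof}
Under $\P$ we have $\E_k(\theta\cdot\zeta_k)^2\ge\underline ah_k|\theta|^2$ and $\E_k|\zeta_k|^p\le Ch_k^{p/2}$. As $p>2$, H\"older's inequality gives $\E_k|\theta\cdot\zeta_k|\ge c\sqrt{h_k}|\theta|$. As $\zeta_k$ is centered, $\E_k|\theta\cdot\zeta_k-m|\ge\frac12\E_k|\theta\cdot\zeta_k|$ for any $\Gc_k$-measurable $m$. In (D), weights are bounded above and below. In (C), $\Gamma_k^{\pm1}$ and $\zeta_k/\sqrt{h_k}$ have bounded conditional moments of all orders. H\"older's inequality then yields \eqref{Q1}.

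Next, \eqref{lin} equals $\E_k^\Q[\Gamma'(\eta-\eta')]$ with $\Gamma':=\Gamma\,\E_k[\Gamma_k]/\Gamma_k$. The explicit formulas give $\E^\Q_k\Gamma'=1+O(h_k)$ and $\Var^\Q_k\Gamma'\le Ch_k$, whence \eqref{Q2}.
\end{proof}

For a bounded Borel $\psi:\R^d\to\R$, let $S^{x,a}_k[\psi]$ be the number $\Ec_k[\psi(\zeta_k)]$ obtained when the control equals $a$ during step $k$ and $M$ is replaced by $x$ in the generator. This operator is monotone in $\psi$. Moreover, $|S_k^{x,a}[0]|\le Ch_k$ and
\begin{equation}\label{stab}
|S^{x,a}_k[\psi]-S^{x',a}_k[\psi']|\le(1+Ch_k)\|\psi-\psi'\|_\infty+Ch_k|x-x'|.
\end{equation}
In each model, define
\[
v_n:=\xi,\qquad v_k(x):=\sup_{a\in A}S^{x,a}_k[v_{k+1}(x,x_k+\cdot)].
\]
By \eqref{stab}, the functions $v_k$ are bounded and Lipschitz with a constant $C$. The expression under the supremum is Lipschitz in $x$ uniformly in $a$, so it has countably valued Borel maximizers up to any prescribed error. Using them as feedback controls gives
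\begin{equation}\label{vV}
v^{\rm C}_0(0)\le V^{\rm C},\qquad v^{\rm D}_0(0)\le V^{\rm D}.
\end{equation}
The core of the proof is the following estimate, in which the two models play symmetric roles.

\begin{Proposition}\label{key}
Let $\Vc$ be associated with any control in one model, and let $v$ be the function of the other model. Then $\Vc_0\le v_0(0)+C\eps$.
\end{Proposition}

\subsection{Technical lemmas}

Fix $\ell\in[\eps,1]$. We write $\psi\in\Cc_\ell$ if $\psi$ is smooth, $|\psi|\le C$ and $|D^j\psi|\le C_j\ell^{1-j}$ for all $j\ge1$. For such $\psi$, an integer $i\ge0$ and a real $s>0$ with $i+s>1$, Taylor's formula gives
\begin{equation}\label{taylor}
\Big|D^i\psi(\zeta)-\sum_{0\le j<s}\frac1{j!}D^{i+j}\psi(0)\zeta^{\otimes j}\Big|\le C\ell^{1-i-s}|\zeta|^s .
\end{equation}
By \eqref{eps}, we also have $\ell^{-p}h^{p/2-1}\le1$. Set
\begin{align*}
L_k(\psi,a)&:=\tfrac12a:D^2\psi(0)-f_k(M,\psi(0),D\psi(0),a),\\
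R^\ell(\psi)&:=\ell+\sqrt h\,|D^2\psi(0)|+\sum_{j=3}^9h^{j/2-1}|D^j\psi(0)|.
\end{align*}

\begin{Lemma}\label{cons}
In both models, for $\Gc_k$-measurable $\psi\in\Cc_\ell$, any control and any $a\in A$,
\begin{align*}
\Ec_k[\psi(\zeta_k)]&\le\psi(0)+h_k\sup_{a'\in A}L_k(\psi,a')+Ch_kR^\ell(\psi),\\
S_k^{M,a}[\psi]&\ge\psi(0)+h_kL_k(\psi,a)-Ch_kR^\ell(\psi).
\end{align*}
\end{Lemma}

\begin{proof}
Write $R=R^\ell(\psi)$. In (D), \eqref{taylor} with $(i,s)=(0,p)$ gives
\[
\E_k\psi(\zeta_k)=\psi(0)+\tfrac12h_ka_k:D^2\psi(0)+O(h_kR).
\]
We have $\E_k\zt_k=0$ and $\E_k[\zt_k\zeta_k^T]=h_ka_k+O(h_k^{p/2})$. Hence \eqref{taylor} with $(i,s)=(0,p-1)$ shows that the variable $z$ in the definition of $\Ec_k$ equals $D\psi(0)+O(R)$. Since $\psi$ is Lipschitz, $|z|\le C$ and $y=\psi(0)+O(\sqrt h)$. Therefore $\Ec_k[\psi(\zeta_k)]=\psi(0)+h_kL_k(\psi,a_k)+O(h_kR)$, which implies both claims.

In (C), let $N_t:=X^\alpha_t-X^\alpha_{t_k}$. It\^o's formula for $\psi(N_t)$ and linearization give
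\[
\Ec_k[\psi(\zeta_k)]=\psi(0)+\E_k\int_{t_k}^{t_{k+1}}\Gamma_t\,L_k(\psi(N_t+\cdot),\alpha_t)\,dt,\qquad\E_k|\Gamma_t-1|^2\le Ch .
\]
By \eqref{taylor} with $(i,s)=(2,p-2)$ and $(1,p-1)$, the difference $L_k(\psi(N_t+\cdot),\alpha_t)-L_k(\psi,\alpha_t)$ is $O(R)$ in conditional $L^2$ norm. Also, $\sqrt h\,|L_k(\psi,\alpha_t)|\le CR$. The last expectation thus equals $\E_k\int_{t_k}^{t_{k+1}}L_k(\psi,\alpha_t)dt+O(h_kR)$, and both claims follow.
\end{proof}

Let $\nu_\ell$ be the image under $y\mapsto\ell y$ of a fixed probability measure with a smooth density supported in the unit ball. The soft minimum
\[
\m[g]:=-\ell\log\int e^{-g(y)/\ell}\,\nu_\ell(dy)
\]
is monotone and commutes with the addition of constants. For $\varphi$ bounded and Lipschitz with constant $C$, set $\varphi^\ell(x):=\m[\varphi(x+\cdot)]$. Then $|\varphi^\ell-\varphi|\le C\ell$ and $\varphi^\ell\in\Cc_\ell$. To see the latter at a point $x$, subtract $\varphi(x)$ from $\varphi$ and let the derivatives fall on the density. The integral is then bounded above and below, and its $j$th derivatives are $O(\ell^{-j})$.

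\begin{Lemma}\label{soft}
In both models, for $\varphi$ as above and $S=S^{x,a}_k$,
\[
S[\varphi^\ell]\le\m\big[y\mapsto S[\varphi(y+\cdot)]\big]+Ch_k\ell .
\]
\end{Lemma}

\begin{proof}
Let $\eta^y:=\varphi(y+\zeta_k)$, so that $\varphi^\ell(\zeta_k)=\m[\eta]$. Let $(Y^y,Z^y)$ solve the one-step equation with terminal condition $\eta^y$. The oscillations of $\eta^y$ and $Y^y$ over $|y|\le\ell$ are at most $C\ell$. Let $\pi(dy)$ be the probability measure proportional to $e^{-Y^y/\ell}\nu_\ell(dy)$, and let $\bar Y:=\m[Y]$ and $\bar Z:=\pi(Z)$. We omit the arguments $x,a$ of $f_k$.

In (C), these objects depend on time. By approximation we may assume that $\nu_\ell$ has finite support. It\^o's formula gives
\[
d\bar Y=\Big(\pi\big(f_k(Y,Z)\big)-\frac1{2\ell}\pi\big(|a^{1/2}(Z-\bar Z)|^2\big)\Big)dt+\bar Z\cdot dX .
\]
The drift is at most $f_k(\bar Y,\bar Z)+C\ell+\mu\,\pi|Z-\bar Z|-\frac{\underline a}{2\ell}\pi|Z-\bar Z|^2\le f_k(\bar Y,\bar Z)+C\ell$. The comparison theorem concludes.

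In (D), let $\Delta^y:=\eta^y-Y^y$. The oscillation of $\Delta/\ell$ is bounded, and $e^{-t}\ge1-t+ct^2$ on bounded intervals. Hence
\[
\m[\eta]=\bar Y-\ell\log\pi(e^{-\Delta/\ell})\le\eta^\circ-\frac c\ell\Var_\pi(\Delta),\qquad\eta^\circ:=\bar Y+\pi(\Delta).
\]
Let $Y^\circ$ be the one-step value of $\eta^\circ$ and $\kappa:=\E[\Var_\pi(\Delta)]$. Since weights exceed $1/3$, we get $S[\varphi^\ell]\le Y^\circ-c\kappa/\ell$. On the other hand,
\[
Y^\circ=\bar Y+h_k\pi\big(f_k(Y,Z)\big)-h_kf_k(Y^\circ,\bar Z),\qquad
Z^y-\bar Z=h_k^{-1}\E[(\Delta^y-\pi(\Delta))a^{-1}\zt_k].
\]
It follows that $Y^\circ\le\bar Y+Ch_k\ell+C\sqrt{h_k\kappa}$. Finally, $C\sqrt{h_k\kappa}-c\kappa/\ell\le C'h_k\ell$.
\end{proof}

From now on, $M$, $\Ec_k$ and $\Vc$ belong to the controlled model in Proposition \ref{key}, while $v$ and $S_k$ belong to the other one. Let $K_\ell:=[-\ell,\ell]^d$.

\begin{Lemma}\label{super}
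There are random functions $u^\ell_k\in\Cc_\ell$, $0\le k\le n$, with $u^\ell_0$ deterministic and $u^\ell_{k+1}$ $\Gc_k$-measurable, such that for all $x\in K_\ell$,
\begin{gather}
|u^\ell_k(M_k+x)-v_k(M_0,\dots,M_k)|\le C\ell,\label{close}\\
d^\ell_k(x):=u^\ell_k(M_k+x)-\Ec_k[u^\ell_{k+1}(M_{k+1}+x)]\ge-Ch_kR^\ell_k(x),\label{defect}
\end{gather}
where $R^\ell_k(x):=R^\ell\big(u^\ell_{k+1}(M_k+x+\cdot)\big)$.
\end{Lemma}

\begin{proof}
Define
\[
\varphi_k(y):=\inf\big\{v_k(x_0,\dots,x_{k-1},y):|x_i-M_i|\le2d\ell\text{ for all }i<k\big\},\qquad u_k^\ell:=\varphi_k^\ell .
\]
The function $\varphi_k$ is bounded and Lipschitz, and depends continuously on $M_0,\dots,M_{k-1}$. This gives the measurability and \eqref{close}.

Let $|y-M_k|\le2d\ell$, and let $x=(x_0,\dots,x_{k-1},y)$ be admissible in the infimum. Then $v_{k+1}(x,\cdot)\ge\varphi_{k+1}$. By monotonicity and \eqref{stab}, for every $a\in A$,
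\[
v_k(x)\ge S_k^{x,a}[\varphi_{k+1}(y+\cdot)]\ge S_k^{M,a}[\varphi_{k+1}(y+\cdot)]-Ch_k\ell .
\]
The same lower bound thus holds for $\varphi_k(y)$. Applying $\m$ and Lemma \ref{soft}, we obtain
\[
u^\ell_k(M_k+x)\ge\sup_{a\in A}S_k^{M,a}[u^\ell_{k+1}(M_k+x+\cdot)]-Ch_k\ell,\qquad x\in K_\ell .
\]
Now \eqref{defect} follows from the two inequalities of Lemma \ref{cons}, each used in its own model.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

We may assume that $\Vc_0\ge v_0(0)$. The scale $\ell$ now runs over the numbers $2^i\eps\le1$, $i\ge0$.

\medskip\noindent\emph{Step 1: a change of measure.}
Let $\Phi_k:=u^\eps_k(M_k)$ and $d_k:=d^\eps_k(0)$. By \eqref{lin}, there are weights $\Gamma_k$ such that
\[
\Phi_k-\Vc_k=d_k+\E_k[\Gamma_k(\Phi_{k+1}-\Vc_{k+1})].
\]
Let $\Q$ be the associated measure of Lemma \ref{Q}. \emph{For the rest of this subsection, all expectations are under $\Q$.} Define the finite number
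\[
B:=1+\max_\ell\ \ell^{-1}\sup_{x\in K_\ell}\E\sum_{k<n}h_kR^\ell_k(x).
\]
With $\Pi_k:=\prod_{i<k}\E^\P_i\Gamma_i\in[c,C]$, we have $\Phi_0-\Vc_0=\E[\sum_k\Pi_kd_k+\Pi_n(\Phi_n-\Vc_n)]$. By \eqref{close} and \eqref{defect},
\begin{equation}\label{st1}
\Vc_0-v_0(0)+c\,\E\sum_kd_k^+\le CB\eps .
\end{equation}
It remains to prove that $B\le C$.

\medskip\noindent\emph{Step 2: an energy estimate.}
For a bounded adapted sequence $S$ and a random sequence $X$, write
\begin{equation}\label{not}
\begin{gathered}
\bar S_k:=\E_k[S_{k+1}],\qquad I_k(S):=h_k^{-1/2}(S_{k+1}-\bar S_k),\qquad|X|_q:=\Big(\E\sum_{k<n}h_k|X_k|^q\Big)^{1/q},\\
\Nc(S):=\E\Big[|S_0|+|S_n|+\sum_{k<n}|\bar S_k-S_k|\Big].
\end{gathered}
\end{equation}
Fix $x\in K_\ell$ and let $S_k:=u^\ell_k(M_k+x)-\Phi_k$. Then $|S_k|\le C\ell$ by \eqref{close}. By \eqref{Q2} and \eqref{defect},
\[
\bar S_k-S_k\le Ch_kR^\ell_k(x)+d_k^++Ch_k\E_k[I_k(S)^2]^{1/2}.
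\]
The expected sum of the left-hand sides is $\E[S_n-S_0]=O(\ell)$, so this one-sided bound controls their absolute values. With \eqref{st1}, we get $\Nc(S)\le C(B\ell+|I(S)|_2)$. Also,
\[
|I(S)|_2^2=\E\Big[S_n^2-S_0^2-\sum_k(\bar S_k^2-S_k^2)\Big]\le C\ell\,\Nc(S).
\]
Hence $|I(S)|_2\le CB^{1/2}\ell$ and $\Nc(S)\le CB\ell$.

Suppose that $2\ell\le1$, and set $w:=u^\ell-u^{2\ell}$. For a sequence $g$ of random functions, let $g^x$ denote the sequence $g_k(M_k+x)$. Subtracting the sequences $S$ at scales $\ell$ and $2\ell$, we obtain
\begin{equation}\label{st2}
|I(w^x)|_2\le CB^{1/2}\ell,\qquad\Nc(w^x)\le CB\ell,\qquad x\in K_\ell .
\end{equation}

\noindent\emph{Step 3: gradients and martingale increments.}
Let $g$ be a sum of at most eight translates of $\pm w$. Let $K$ be a box with sides of length at least $\ell$, and let $q\in[1,2]$. Define
\[
\|g\|_{q,K}:=\sup_{x\in K}\big|(g_{k+1}(M_k+x))_k\big|_q,\qquad[g]_{q,K}:=\sup_{x\in K}|I(g^x)|_q .
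\]
Let $N:=700$ and $r:=\ell^{65/64}/(3N)$. We apply \eqref{A1} to the components of $Dg$, with signs chosen so that all the nodes lie in $K$. For $2\le j\le9$ and $x\in K$, this gives
\begin{equation}\label{fd}
|D^jg_{k+1}(M_k+x)|\le Cr^{1-j}\sum_{j-1\le|\beta|\le N}|\Delta^\beta Dg_{k+1}(M_k+x)|+C\ell^2,
\end{equation}
because $r^{N+2-j}\ell^{-N-1}\le C\ell^2$. In particular, $\|D^jg\|_{q,K}\le Cr^{1-j}\|Dg\|_{q,K}+C\ell^2$.

Recall that $g_{k+1}$ is $\Gc_k$-measurable. By \eqref{taylor} and \eqref{Q1}, with $g_{k+1}$ and its derivatives evaluated at $M_k+x$,
\[
\E_k\big|g^x_{k+1}-g_{k+1}-Dg_{k+1}\cdot\zeta_k\big|\le C\sqrt{h_k}\,T_k,\qquad
T_k:=\sqrt h\,\ell+\sum_{j=2}^9h^{(j-1)/2}|D^jg_{k+1}|.
\]
Since $\sqrt h/r\le Ch^{3/32}$, we have $|T|_q\le Ch^{3/32}\|Dg\|_{q,K}+C\ell^2$. The lower bound in \eqref{Q1} yields $c|Dg_{k+1}|\le\E_k|I_k(g^x)|+CT_k$. For small $h$, the term $h^{3/32}\|Dg\|_{q,K}$ can be absorbed, and we arrive at
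\begin{equation}\label{st3}
\|Dg\|_{q,K}\le C([g]_{q,K}+\ell^2),\qquad
\sup_{x\in K}|\overline{g^x}|_q\le\|g\|_{q,K}+C\sqrt h\,([g]_{q,K}+\ell^2).
\end{equation}

\noindent\emph{Step 4: iterated differences.}
Let $\Delta_yg:=g(\cdot+y)-g$. Let $m\le3$, and let $y_1,\dots,y_m$ be vectors parallel to coordinate axes, of length at most $\ell/3$. The set $K$ of those $x$ for which $x+\sum_{i\in J}y_i\in K_\ell$ for all $J\subset\{1,\dots,m\}$ is a box with sides at least $\ell$. Put
\[
(q_0,q_1,q_2,q_3):=(2,\tfrac54,\tfrac{11}{10},1),\qquad s_m:=(B\ell^2)^{1-2^{-m-1}}\ge\ell^2 .
\]
We claim that $g:=\Delta_{y_1}\cdots\Delta_{y_m}w$ satisfies
\begin{equation}\label{st4}
[g]_{q_m,K}+\|Dg\|_{q_m,K}\le Cs_m .
\end{equation}
For $m=0$, this is \eqref{st2} and \eqref{st3}. Assume it for some $m\le2$, and let $g':=\Delta_{y_{m+1}}g$, with box $K'$. Then
\[
[g']_{q_m,K'}\le Cs_m,\qquad\|g'\|_{q_m,K'}\le\ell\,\|Dg\|_{q_m,K}\le C\ell s_m .
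\]
Fix $x\in K'$ and let $S:=(g')^x$. By \eqref{st3} and $\sqrt h\le\ell$, we have $|\bar S|_{q_m}+\sqrt h\,|I(S)|_{q_m}\le C\ell s_m$. By \eqref{st2}, $\Nc(S)\le CB\ell$. Since $q_{m+1}<2q_m/(1+q_m)$, Lemma \ref{norris} gives
\[
|I(S)|_{q_{m+1}}\le C(\ell s_m\cdot B\ell)^{1/2}=Cs_{m+1}.
\]
Together with \eqref{st3}, this proves \eqref{st4}.

\medskip\noindent\emph{Step 5: summation over the scales.}
Write $\|\cdot\|$ for $\|\cdot\|_{1,K_\ell}$. If $4\le j\le9$, each $\Delta^\beta$ in \eqref{fd} is a combination of a bounded number of translated differences of order three. Therefore, by \eqref{st4},
\begin{equation}\label{st5}
\|D^jw\|\le Cr^{1-j}s_3+C\ell^2\le CB^{15/16}\ell^{11/4-j}.
\end{equation}
For the lower derivatives we use \eqref{A2} with step $\ell/3$:
\[
\|D^3w\|\le C\ell^{-2}s_2+C\ell\|D^4w\|\le CB^{15/16}\ell^{-1/4},\qquad
\|D^2w\|\le C\ell^{-1}s_1+C\ell\|D^3w\|\le CB^{15/16}\ell^{1/2}.
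\]
So \eqref{st5} also holds for $j=3$.

Now let $\ell$ be any scale. Then $u^\ell$ is the sum of the functions $u^{\ell'}-u^{2\ell'}$ over $\ell'\ge\ell$, and of the function at the top scale, whose derivatives are bounded. As $K_\ell\subset K_{\ell'}$, summing the geometric series gives
\[
\|D^2u^\ell\|\le CB^{15/16},\qquad\|D^ju^\ell\|\le CB^{15/16}\ell^{11/4-j}\quad(3\le j\le9).
\]
Using $\sqrt h\le\ell$, we deduce that
\[
\sup_{x\in K_\ell}\E\sum_kh_kR^\ell_k(x)\le CB^{15/16}\big(\ell+\sqrt h\,\ell^{-1/4}\big)\le CB^{15/16}\ell .
\]
The last inequality is where we need $\ell\ge h^{2/5}$. Thus $B\le CB^{15/16}$, so $B\le C$, and \eqref{st1} concludes the proof. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

Proposition \ref{key} and \eqref{vV} give
\[
V^{\rm C}\le v^{\rm D}_0(0)+C\eps\le V^{\rm D}+C\eps\le v_0^{\rm C}(0)+2C\eps\le V^{\rm C}+2C\eps .
\]
By Lemma \ref{red}, both $Y^n_0$ and $v^{\rm D}_0(0)$ are within $C(\eps+\rho(h))$ of $Y_0$. This proves the theorem.

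The one-step operators of the explicit and implicit schemes also satisfy \eqref{stab}. Indeed, their linearizations are possibly signed, but $\E|1+\beta\cdot\zeta|\le(\E|1+\beta\cdot\zeta|^2)^{1/2}\le1+Ch_k$ for bounded $\beta$. Let $\psi$ be bounded and Lipschitz with constant $C$. Since $\E[|\zeta||\zeta-\zt|]\le Ch_k^{p/2}$, these operators differ on $\psi$ from $S^{x,a}_k$ in model (D) by at most $Ch_k(h+h^{p/2-1})$. Taking $\psi=v^{\rm D}_{k+1}(x,x_k+\cdot)$, backward induction yields $|\tilde u_0(0)-v^{\rm D}_0(0)|\le C\eps$. This proves the corollary. \qed

\section{Proof of the optimality result}\label{s5}

\subsection{Proof of Theorem \ref{opt}(i)}

This is the classical obstruction by a single large step. Let $p:=2+\delta$. Let $\sqrt n\,\zeta_k$ be symmetric, with absolute value $n^{1/p}$ with probability $1/n$, and with absolute value $((1-n^{2/p-1})/(1-1/n))^{1/2}\le1$ otherwise. Then \eqref{H} holds with $\mu=2$. Take $\xi_n(\xb):=\frac12\min\{1,\max_k|\xb_{t_{k+1}}-\xb_{t_k}|\}$. A large step occurs with probability at least $1/2$, so $Y_0^n\ge n^{1/p-1/2}/4$. On the other hand, $Y_0\le C\sqrt{\log n/n}$. \qed

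\subsection{Proof of Theorem \ref{opt}(ii)}

The discrete controller will use the volatility to signal the position of the walk. Any path close to the walk carries these signals. They allow us to build a nonanticipative statistic which detects the third moment of the steps.

By reflection, we may assume that $\kappa:=\E\chi^3>0$. Let $h:=1/n$ and $\eps:=bh^{2/5}$, where $b\in(0,1)$ will be chosen small. We always take $n$ large depending on $b$, and constants do not depend on $b$ or $n$. Let $G$ be a standard normal variable, and fix $\eta,\theta\in(0,1)$ with
\[
\P(|G|>1-\eta)<\theta<\P(\sqrt{\bar a}\,|G|>1+\eta).
\]
Let $\sigma$ and $\lambda^2$ be the smallest multiples of $h$ which are at least $4\eps^2/\eta^2$ and $\eps^{3/2}$, respectively. Set
\[
J:=\lfloor\lambda^{-2}\rfloor,\qquad s_j:=j\lambda^2,\qquad L:=\lceil\eps^{-1/2}\rceil,\qquad I:=\lceil\log^2n\rceil .
\]
We index $M$ by time. Note that $\eps^{5/4}=b^{5/4}\sqrt h$ and $\sigma/h\to\infty$.

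\medskip\noindent\emph{Step 1: the control.}
Let $m_j:=2\eps\lfloor M_{s_j}/2\eps\rfloor$. Each block $[s_j,s_{j+1}]$, $j<J$, begins with $I$ consecutive \emph{stages}. Stage $i$ consists of two \emph{slots}, labeled $0$ and $1$, and each of these consists of $i$ \emph{cells} of length $\sigma$. They fit in the block, since $I(I+1)\sigma\le\lambda^2$.

In each slot, the control will be constant and equal to $1$ or $\bar a$. Call a stage \emph{clean} if both of the following hold:
\begin{itemize}
\item in each of its slots with control $1$, at most a fraction $\theta$ of the cells have $|\Delta M|>(1-\eta)\sqrt\sigma$;
\item in each of its slots with control $\bar a$, more than a fraction $\theta$ of the cells have $|\Delta M|>(1+\eta)\sqrt\sigma$.
\end{itemize}
Here $\Delta M$ is the increment over the cell. By convention, stage $0$ is not clean.

The control is a retransmission rule. If stage $i-1$ is not clean, it equals $\bar a$ in the slot of stage $i$ whose label is the parity of $m_j/2\eps$. It equals $1$ at all other times. By the central limit theorem and Hoeffding's inequality,
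\begin{equation}\label{clean}
\P(\text{stage $i$ is not clean}\mid\text{the past at its beginning})\le2e^{-ci}.
\end{equation}
Hence the sum of $h(a_k-1)$ over a block has conditional expectation at most $C\eps^2$ given the past at $s_j$. The total $\Theta:=\sum_kh(a_k-1)$ satisfies
\begin{equation}\label{energy}
\E[M_1^2]-1=\E\Theta\le CJ\eps^2\le C\eps^{1/2}.
\end{equation}

Next we describe the decoding of a path $\xb\in\Omega$. A slot is \emph{heard} if more than a fraction $\theta$ of its cells have $|\Delta\xb|>\sqrt\sigma$. For $0\le i\le I$, consider the two integers $\lfloor(\xb_{s_j}-\eps)/2\eps\rfloor$ and $\lfloor(\xb_{s_j}-\eps)/2\eps\rfloor+1$. Select the one whose parity is the label of the last slot heard in stages $1,\dots,i$ of block $j$, taking the label $0$ if there is none. Let $\hat m_{j,i}(\xb)$ be $2\eps$ times this integer.

Suppose that $\|\xb-\Mh\|_1\le\eps$. Then $m_j/2\eps$ is one of the two integers. Since $2\eps\le\eta\sqrt\sigma$, the slots heard in a clean stage are exactly those with control $\bar a$. If a clean stage has no such slot, the preceding stage was clean too. By induction on $i$,
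\begin{equation}\label{decode}
|\hat m_{j,i}(\xb)-m_j|\le2\eps,\qquad\hat m_{j,i}(\xb)=m_j\ \text{ if stage $i$ of block $j$ is clean}.
\end{equation}

\noindent\emph{Step 2: a statistic along the walk.}
For $t\in[0,\lambda^2]$, let
\[
\phi(t,y):=\lambda^2y-\lambda^3e^{t/2\lambda^2}\sin(y/\lambda),\qquad\phi_i:=\partial_y^i\phi .
\]
Then $\partial_t\phi+\frac12\phi_2=0$, $\phi_1(0,0)=0$, $\phi_3(0,0)=1$, and $|\phi_i|\le C\lambda^{3-i}$ for $i\ge1$. Set $z_j:=0$ if $L$ divides $j$, and $z_j:=z_{j-1}+\phi_1(\lambda^2,m_j-m_{j-1})$ otherwise. Define
\[
\psi_j(t,y):=\phi(t-s_j,y-m_j)+z_jy,\qquad
N^*(\xb):=\sum_{j<J}\big(\psi_j(s_{j+1},\xb_{s_{j+1}})-\psi_j(s_j,\xb_{s_j})\big).
\]
By Taylor's formula, over a time step in block $j$ with control $a$, the increment of $\phi_i(t-s_j,M_t-m_j)$ has conditional mean
\begin{equation}\label{drift}
\tfrac12h(a-1)\phi_{i+2}+\tfrac\kappa6(ah)^{3/2}\phi_{i+3}+O(h^2\lambda^{-1-i}).
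\end{equation}
Given the past at $s_j$, the absolute values of these terms have an expected sum over the block of at most $C(\lambda^{1-i}\eps^2+\lambda^{2-i}\sqrt h)$. We use this for $i=1$ and $i=3$, and then use \eqref{drift} for $i=0$.

For $i=1$, recall that $|M_{s_j}-m_j|\le2\eps$. The variable $\phi_1(\lambda^2,m_{j+1}-m_j)$ is thus $O(\lambda^2)$, with conditional mean $O(\lambda\eps)$. Since $z_j$ is a sum of fewer than $L$ such variables,
\begin{equation}\label{z}
\E z_j^2\le C(L\lambda^4+L^2\lambda^2\eps^2)\le C\eps^{5/2}.
\end{equation}

For $i=3$, we find that $\phi_3(t-s_j,M_t-m_j)$ has conditional mean $1+o(1)$ given the past at $s_j$, uniformly in $j$ and in the grid point $t$ of the block. Let $\Xi$ be the sum of $h\phi_3(t-s_j,M_t-m_j)$ over the grid points $t<s_J$. Each block contributes $O(\lambda^2)$, so $\Xi\to1$ in $L^2$.

For $i=0$, we see that $N^*(\Mh)$ is the sum of $\frac\kappa6\sqrt h\,\Xi+O(\lambda\Theta+h/\lambda)$ and of a martingale term. By \eqref{z}, the variance of the latter is at most $C\lambda^2\sum_j\E[z_j^2+\lambda^4]\le C\eps^{5/2}$. With \eqref{energy}, we obtain
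\begin{equation}\label{R1}
N^*(\Mh)\ge\tfrac\kappa6\sqrt h\,\Xi-\Rc_1,\qquad\Rc_1\ge0,\quad\E\Rc_1\le C\eps^{5/4}.
\end{equation}

\noindent\emph{Step 3: nearby paths.}
In this step, $\xb\in\Omega$ is any path with $\|\xb-\Mh\|_1\le\eps$. The bounds $\Rc_2$, $\Rc_3$ and $\Rc_4$ below depend on $M$ only.

Let $q_j:=\psi_{j-1}(s_j,\cdot)-\psi_j(s_j,\cdot)$, with $\psi_J:=0$. Then
\[
N^*(\xb)-N^*(\Mh)=\sum_{j=1}^J\big(q_j(\xb_{s_j})-q_j(M_{s_j})\big).
\]
If $j<J$ is not a multiple of $L$, then $q_j'(m_j)=0$ and $|q_j''|\le C\lambda$, so the $j$th term is $O(\lambda\eps^2)$. For the other indices, it is at most $C\eps(|z_{j-1}|+\lambda^2)$. Hence
\begin{equation}\label{R2}
|N^*(\xb)-N^*(\Mh)|\le\Rc_2,\qquad\E\Rc_2\le CJ\lambda\eps^2+C(J/L+1)\eps^{9/4}\le C\eps^{5/4}.
\end{equation}

The statistic $N^*$ involves the numbers $m_j$, which we now replace by their decoded values. Call \emph{period} $(j,i)$ the stage $i+1$ of block $j$ if $0\le i<I$, and the rest of the block if $i=I$. For an arbitrary path, define $\hat\psi_{j,i}$ like $\psi_j$, with $(m_0,\dots,m_j)$ replaced by $(\hat m_{0,I},\dots,\hat m_{j-1,I},\hat m_{j,i})$. This function depends only on the path up to the beginning of period $(j,i)$. Let $N(\xb)$ be the sum over all periods of the increments of $t\mapsto\hat\psi_{j,i}(t,\xb_t)$. Let $Z_t(\xb):=\partial_y\hat\psi_{j,i}(t,\xb_t)$ during period $(j,i)$, and $Z_t:=0$ after $s_J$. Both $N$ and $Z$ are deterministic functionals on $\Omega$, and $Z$ is bounded and nonanticipative.

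Let $F$ be the event that stage $I$ is clean in every block. By \eqref{clean}, $\P(F)\to1$. On $F$, \eqref{decode} shows that $\hat\psi_{j,i}=\psi_j$ if stage $i$ is clean. In any case, on $F$,
\[
|\partial_y(\hat\psi_{j,i}-\psi_j)|\le C\lambda\eps,\qquad|\partial_t(\hat\psi_{j,i}-\psi_j)|\le C\eps .
\]
Writing $\Delta_{j,i}M$ for the increment over period $(j,i)$, we get on $F$
\[
|N(\xb)-N^*(\xb)|\le\Rc_3:=C\sum_{j<J}\sum_{i<I}\1_{\{\text{stage $i$ of block $j$ not clean}\}}\big(\lambda\eps(|\Delta_{j,i}M|+\eps)+(i+1)\eps\sigma\big).
\]
The conditional mean of $|\Delta_{j,i}M|$ at the beginning of the period is at most $C(i+1)\eps$. So \eqref{clean} gives $\E\Rc_3\le CJ\lambda\eps^2\le C\eps^{5/4}$. Also on $F$,
\[
\int_0^1Z_t(\xb)^2dt\le\Rc_4:=C\lambda^2\sum_{j<J}(z_j^2+\lambda^4),\qquad\E\Rc_4\le C\eps^{5/2}.
\]

We combine these estimates with \eqref{R1}, \eqref{R2} and Markov's inequality. If $b$ is small, there is an event of probability at least $3/4$ on which every $\xb$ with $\|\xb-\Mh\|_1\le\eps$ satisfies
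\begin{equation}\label{good}
N(\xb)\ge\tfrac\kappa8\sqrt h,\qquad\int_0^1Z_t(\xb)^2dt\le Cb^{5/2}h .
\end{equation}
Let $\Kc\subset\Omega$ be the set of values taken by $\Mh$ on this event.

\medskip\noindent\emph{Step 4: the terminal condition.}
Let $X=X^\alpha$, for any continuous time control $\alpha$. Each $\hat\psi_{j,i}$ solves the backward heat equation and has second derivative $O(\lambda)$. By It\^o's formula,
\[
N(X)\le\int_0^1Z_t(X)\,dX_t+C\lambda\int_0^1(\alpha_t-1)\,dt .
\]
If $\dist(X,\Kc)<\eps$, then $X$ satisfies \eqref{good}, so one of the two terms on the right is at least $\kappa\sqrt h/16$. For the first, we stop the integral when $\int Z^2dt$ exceeds the bound in \eqref{good} and apply Chebyshev's inequality. For the second, we apply Markov's inequality. This yields
\[
\P(\dist(X,\Kc)<\eps)\le Cb^{5/2}+C_1\lambda h^{-1/2}\big(\E[X_1^2]-1\big).
\]
Set $\beta:=C_1\eps\lambda h^{-1/2}\le Cb^{5/4}\eps^{1/2}$, and
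\[
\xi_n(\xb):=\big(\eps-\dist(\xb,\Kc)\big)^+-\min\{\beta\xb_1^2,1\}.
\]
This functional is bounded by $1$ and is $2$-Lipschitz. Since $\min\{u,1\}\ge u-u^3$ for $u\ge0$, and $\E[X_1^6]\le C$,
\[
Y_0=\sup_\alpha\E[\xi_n(X^\alpha)]\le Cb^{5/2}\eps-\beta+C\beta^3 .
\]
On the other hand, by \eqref{energy},
\[
Y^n_0\ge\E[\xi_n(\Mh)]\ge\tfrac34\eps-\beta\,\E[M_1^2]\ge\big(\tfrac34-Cb^{5/4}\big)\eps-\beta .
\]
As $\beta^3=o(\eps)$, a small enough $b$ gives $Y^n_0-Y_0\ge\eps/2=\frac b2n^{-2/5}$ for all large $n$. \qed

\appendix
\section{Appendix}

We use the notation \eqref{not}. The first lemma says that a small process with a small drift has a small martingale part.

\begin{Lemma}\label{norris}
Let $1<q\le2$ and $1\le q'<2q/(1+q)$. Let $S$ be a bounded adapted sequence, and let $s>0$ satisfy $|\bar S|_q+\sqrt h\,|I(S)|_q\le s$. Then
\[
|I(S)|_{q'}\le C\big(s\,\Nc(S)\big)^{1/2},
\]
where $C$ depends only on $(q,q',T)$.
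\end{Lemma}

\begin{proof}
Let $\tau:=q(2-q')/q'>1$. Define $F$ by $F(0)=F'(0)=0$ and $F''(t)=s^{-1}(1+|t|/s)^{-\tau}$. Then $|F'|\le1/(\tau-1)$. With $\Lambda_k:=1+(|\bar S_k|+|S_{k+1}-\bar S_k|)/s$, Taylor's formula gives
\[
\E_k[F(S_{k+1})]-F(\bar S_k)\ge\frac{h_k}{2s}\,\E_k[I_k(S)^2\Lambda_k^{-\tau}].
\]
Since $F$ is Lipschitz, the expected sum of the left-hand sides is at most $C\Nc(S)$. By H\"older's inequality,
\[
|I(S)|_{q'}^{q'}\le\Big(\E\sum_kh_kI_k(S)^2\Lambda_k^{-\tau}\Big)^{q'/2}\Big(\E\sum_kh_k\Lambda_k^q\Big)^{1-q'/2}.
\]
The last factor is bounded by assumption.
\end{proof}

The second lemma is standard in polynomial interpolation. Let $r>0$ and $y_i:=\pm re_i$, with arbitrary signs. For a multi-index $\beta$, set $\Delta^\beta:=\prod_i\Delta_{y_i}^{\beta_i}$.

\begin{Lemma}
Let $g$ be smooth and $1\le|\alpha|\le N$. With $C$ depending only on $(d,N)$,
\begin{gather}
r^{|\alpha|}|D^\alpha g(x)|\le C\sum_{\beta\ge\alpha,\ |\beta|\le N}|\Delta^\beta g(x)|+Cr^{N+1}\|D^{N+1}g\|_\infty,\label{A1}\\
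r^{|\alpha|}|D^\alpha g(x)|\le|\Delta^\alpha g(x)|+Cr^{|\alpha|+1}\int|D^{|\alpha|+1}g(x+y)|\,\nu(dy).\label{A2}
\end{gather}
Here $\nu$ is a probability measure, independent of $g$ and $x$, carried by the box $\{\sum_i\theta_i\alpha_iy_i:0\le\theta_i\le1\}$.
\end{Lemma}

\begin{proof}
On polynomials, $\pm r\partial_i=\log(1+\Delta_{y_i})$. Hence, on polynomials of degree at most $N$, $r^{|\alpha|}D^\alpha$ is a fixed linear combination of the $\Delta^\beta$ with $\beta\ge\alpha$ and $|\beta|\le N$. Applying this to the Taylor polynomial of $g$ at $x$ gives \eqref{A1}. For \eqref{A2}, note that $\Delta^\alpha g(x)$ is $\pm r^{|\alpha|}$ times an average of $D^\alpha g(x+y)$ over the box, and write $D^\alpha g(x+y)-D^\alpha g(x)$ as an integral along the segment.
\end{proof}

\end{document}
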